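\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HD}{H\!D}
\newcommand{\JD}{J\!D}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[Failure of Positivity for Rectangular Colors]{Failure of Positivity for Rectangle-Colored Superpolynomials of Torus Knots}
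\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every torus knot $T(m,n)$ with $m,n \geq 3$, the DAHA superpolynomial has a negative coefficient whenever the color is a rectangle with both sides sufficiently long. For $T(3,4)$, sides of length at least $39$ suffice. This disproves a 2011 conjecture of Cherednik and shows that the corresponding refined Chern--Simons invariants are not Poincar\'e polynomials. The proof carries the exponential growth property to second order and finds a negative variance. The same computation shows that no homology theory has the refined exponential growth conjectured for rectangular colors by Gorsky--Gukov--Sto\v{s}i\'c.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and Statement of Results}

In \cite{AS15}, Aganagic and Shakirov used Macdonald polynomials to deform the colored HOMFLY polynomials of torus knots. They proposed that these \textit{refined Chern--Simons invariants} compute the superpolynomials of Dunfield--Gukov--Rasmussen \cite{DGR06}, that is, the Poincar\'e polynomials of reduced HOMFLY homology. Cherednik \cite{Che13} recast the construction in terms of the double affine Hecke algebra (DAHA). The outcome is a \textit{DAHA superpolynomial} $\HD_\lambda(q,t,a)$ for each torus knot $T(m,n)$ and each Young diagram $\lambda$, and Gorsky--Negu\c{t} \cite{GN15} showed that the two constructions agree.

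Cherednik noticed that $\HD_\lambda$ has negative coefficients already for the trefoil and $\lambda = (2,1)$. Rectangular colors appeared to behave better.

\begin{conj}[{\cite[Conjecture 2.4]{Che13}}] \label{conj: positivity}
If $\lambda$ is a rectangle, then all coefficients of $\HD_\lambda(q,t,a)$ are non-negative.
\end{conj}

The polynomiality, stabilization, duality, and evaluation conjectures made alongside it were proved in \cite{GN15, Che16}. This left Conjecture \ref{conj: positivity} as the last open intrinsic conjecture of \cite{Che13} in type $A$; see \cite{Che16, CD16}. It is also a prerequisite for the expected identification of $\HD_\lambda$ with the Poincar\'e polynomial of rectangle-colored homology \cite[Conjecture 2.3]{EG15}. For a single box, both statements follow from the work of Mellit \cite{Mel21, Mel22}. For rectangles other than rows and columns, the evidence consists of small examples and of conjectural formulas for the simplest knots \cite{Che13, GGS18, KM16}. Our first result is that the conjecture fails for every torus knot of braid index at least three.

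\begin{thm} \label{thm: intro_negative}
Let $m, n \geq 3$ be coprime. There is an integer $r_0$ such that the DAHA superpolynomial $\HD_{R \times S}$ of $T(m,n)$ has coefficients of both signs for all $R, S \geq r_0$. Both signs occur at $a = 0$. For $T(3,4)$ one may take $r_0 = 39$.
\end{thm}

We prove this as Theorems \ref{thm: negative} and \ref{thm: T34}. The passage to homological variables is the substitution $t = \bq^2$, $q = \bq^2\bt^2$, $a = \ba^2\bt$, which sends distinct monomials to distinct monomials. Hence the invariants in Theorem \ref{thm: intro_negative} are not the Poincar\'e polynomials of any graded vector spaces.

One might hope that some other polynomials have the properties expected of rectangle-colored homology. Chief among these is \textit{refined exponential growth}. Building on the recursion of Hogancamp--Mellit \cite{HM19}, Conners \cite{Con25} recently proved a doubly-graded form of this property for column-colored torus knots; see also \cite{Xu26} for two-strand knots. Gorsky--Gukov--Sto\v{s}i\'c predicted it for all rectangles. Their conjecture involves four gradings, and it implies the following statement (see Remark \ref{rem: four_gradings}).

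\begin{conj}[{\cite[\S 3]{GGS18}}] \label{conj: growth}
For each positive torus knot there are finite-dimensional triply-graded vector spaces, indexed by rectangles, whose Poincar\'e polynomials $\PS_{R \times S}(\ba,\bq,\bt)$ satisfy the following up to overall grading shifts.
\begin{enumerate}
\item $\PS_{R \times S}(\ba,\bq,-1)$ is the reduced $(R \times S)$-colored HOMFLY polynomial.
\item $\PS_{1 \times 1}$ is the Poincar\'e polynomial of reduced HOMFLY homology.
\item $\PS_{R \times S}(\ba,1,\bt) = \PS_{1 \times S}(\ba,1,\bt)^R$.
\item $\PS_{R \times S}(\ba,\bq,\bq^{-1}) = \PS_{R \times 1}(\ba,\bq,\bq^{-1})^S$.
\end{enumerate}
\end{conj}

\begin{thm} \label{thm: intro_growth}
Conjecture \ref{conj: growth} is false for every torus knot $T(m,n)$ with $m, n \geq 3$.
\end{thm}

This is Theorem \ref{thm: no_growth}. It does not depend on a choice of construction of colored homology, because the obstruction lies in the colored HOMFLY polynomials themselves.

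\subsection{Method of Proof}

A polynomial in $q$ and $t$ with non-negative coefficients defines a probability distribution on its exponents, so it has a positive semidefinite covariance matrix. This matrix has three entries. It is therefore determined by the three specializations $q = 1$, $t = 1$, and $t = q$. Exponential growth controls the first two, and the third is the colored HOMFLY polynomial. We show that for large rectangles the resulting matrix is not positive semidefinite.

The computation starts from the idea behind the proof in \cite{Con25}: a colored invariant is read off from a cable, and the components of the cable decouple once a variable is set to $1$. We go one step past this decoupling. The first correction is a sum over \textit{pairs} of components, both for the HOMFLY polynomial (Proposition \ref{prop: cable}) and for row-colored superpolynomials (Proposition \ref{prop: rows}). This is enough to determine how the covariance depends on an arbitrary color (Theorem \ref{thm: variance}). For large rectangles, everything comes down to the sign of the number
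\begin{equation} \label{eq: Delta}
\Delta := \frac{mn(m+n)}{2} + \frac{9}{2} \cdot \frac{b_2^2}{b_1^4} - \frac{10}{3} \cdot \frac{b_3}{b_1^3} - \frac{1}{72}, \qquad b_k := \frac{(mk + nk - 1)!}{(mk)! \, (nk)!}.
\end{equation}
We prove that $\Delta > 0$ exactly when $m, n \geq 3$. The margin is narrow: $\Delta = 29/1875$ for $T(3,4)$. The first square at which our test detects a negative coefficient for this knot has $1521$ boxes, far outside the range of direct computation.

Expansions of colored invariants around their factorized limit have been studied before. Mironov--Morozov--Sleptsov \cite{MMS13} observed that symmetric group characters govern this expansion for HOMFLY polynomials, and Proposition \ref{prop: homfly_variance} is an explicit instance of that principle. Analogous expansions of superpolynomials were proposed in \cite{Mor12, MMSS13}, and the leading one- and two-point functions of torus knots appear in \cite{BEM12}. To our knowledge, these expansions have not previously been used to obstruct positivity. We derive the ones we need directly.

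\subsection{Future Directions}

\subsubsection{Two-Strand Knots}

For $T(2,2k+1)$ we have $\Delta < 0$, and our argument gives no contradiction. We do not know whether Conjectures \ref{conj: positivity} and \ref{conj: growth} hold for this one remaining family.

\subsubsection{Locating Negative Coefficients}

Our proof does not say which coefficients are negative, and smaller counterexamples may exist. It would be useful to find one and to explain it geometrically.

\subsubsection{Total Dimension}

Theorem \ref{thm: intro_growth} uses the gradings in an essential way. It leaves open whether the total dimension of rectangle-colored homology can grow exactly exponentially.

\subsection{Organization}

Section \ref{sec: background} defines the variance of a polynomial and states the published results that we use. Section \ref{sec: second_order} computes the variance for arbitrary colors. Section \ref{sec: rectangles} determines the sign of $\Delta$ and proves Theorems \ref{thm: intro_negative} and \ref{thm: intro_growth}.

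\subsection{Conventions}

Throughout, $m, n \geq 2$ are fixed coprime integers, and all invariants are those of $T(m,n)$. The symbol $\doteq$ means equality up to a sign and a monomial. This monomial may have fractional exponents, and it never involves Cherednik's variable $a$.

We write $\lambda^t$ for the transpose of $\lambda$, and $R \times S$ for the rectangle with $R$ rows and $S$ columns. The box $(i,j)$ lies in row $i$ and column $j$, both counted from $0$. Its content is $c = j - i$, and its hook length is denoted $h$. Finally, we set $\{k\} := e^{k\hbar/2} - e^{-k\hbar/2}$ and $\{k\}! := \{1\} \{2\} \cdots \{k\}$.

\section{Background} \label{sec: background}

\subsection{Variance}

\begin{defn}
Let $F(q,t)$ be a real Laurent polynomial with $F(1,1) \neq 0$. The \textit{variance} of $F$ is the quadratic form
\[
\Var_F(u,v) := \frac{d^2}{d\epsilon^2}\Big|_{\epsilon = 0} \log \big| F(e^{u\epsilon}, e^{v\epsilon}) \big|.
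\]
\end{defn}

\begin{lem} \label{lem: variance}
We have $\Var_{FG} = \Var_F + \Var_G$, and $\Var_F = \Var_G$ if $F \doteq G$. If all nonzero coefficients of $F$ have the same sign, then $\Var_F(u,v) \geq 0$ for all real $u$ and $v$.
\end{lem}

\begin{proof}
The first two claims are immediate. For the third, write $F = \sum f_{ij}q^it^j$. Then $\Var_F(u,v)$ is the variance of $ui + vj$ when $(i,j)$ is chosen with probability $f_{ij}/F(1,1)$.
\end{proof}

\subsection{Symmetric Functions}

We follow \cite{Mac95}, writing $p_\mu$, $s_\lambda$, and $P_\lambda$ for the power sum, Schur, and Macdonald symmetric functions. Let $\lambda$ have $d$ boxes, and set $\kappa(\lambda) := \sum_\lambda c$. The Frobenius formula and the hook length formula give
\begin{equation} \label{eq: frobenius}
\Big( \prod_\lambda h \Big) s_\lambda = \sum_{\mu \vdash d} \varphi_\mu \, p_\mu,
\end{equation}
where $\varphi_\mu$ is the scalar by which the sum of all permutations of cycle type $\mu$ acts on the irreducible representation $\lambda$. We omit the parts equal to $1$ from the subscript. Then
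\begin{equation} \label{eq: characters}
\varphi_3 = \sum_\lambda c^2 - \binom{d}{2}, \qquad \varphi_2^2 = \binom{d}{2} + 3\varphi_3 + 2\varphi_{2,2}, \qquad \sum_\lambda h^2 = \sum_\lambda c^2 + d^2.
\end{equation}
The first identity comes from summing the squares of the Jucys--Murphy elements, and the second from squaring the sum of all transpositions. The third is among the examples of \cite[I.1]{Mac95}.

Let $\ev$ be the ring homomorphism with $\ev(p_j) = 1/\{j\}$. This is the principal specialization $x_i = e^{-(i - 1/2)\hbar}$, so
\begin{equation} \label{eq: ev}
\ev(s_\lambda) = e^{\hbar \kappa(\lambda)/2} \prod_\lambda \{h\}^{-1}.
\end{equation}

The only Macdonald polynomials that we need explicitly are those with one row. By \cite[VI.2, VI.4]{Mac95}, $P_{(k)}$ is a scalar multiple of
\begin{equation} \label{eq: one_row}
\sum_{\mu \vdash k} z_\mu^{-1} \, p_\mu \prod_i \frac{1 - t^{\mu_i}}{1 - q^{\mu_i}},
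\end{equation}
where $k!/z_\mu$ is the number of permutations of cycle type $\mu$.

\subsection{DAHA Superpolynomials} \label{subsec: daha}

We recall what we need from \cite[\S\S 1--2]{Che13}. The DAHA of type $A_{N-1}$ is an algebra over $\Q[q^{\pm 1/2N}, t^{\pm 1/2}]$. It acts on Laurent polynomials in $x_1, \dots, x_N$ modulo the relation $x_1 \cdots x_N = 1$. It is generated by the multiplication operators, the Demazure--Lusztig operators $T_0, \dots, T_{N-1}$, and the length zero elements of the extended affine Weyl group. Each generator, and hence each element, acts by a finite sum of operators
\begin{equation} \label{eq: operator_form}
g \cdot \Theta \cdot w.
\end{equation}
Here $w$ permutes the variables, $\Theta$ multiplies each variable by a rational power of $q$, and $g$ is a Laurent polynomial divided by a product of factors $1 - q^jx_i/x_{i'}$ with $i \neq i'$.

To the knot $T(m,n)$ one attaches an automorphism $\gamma$ of the DAHA, lifting a matrix in $SL_2(\Z)$ with first column $(m,n)$. It fixes $T_1, \dots, T_{N-1}$. The \textit{DAHA--Jones polynomial} is
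\[
\JD^N_\lambda(q,t) := \frac{\big(\gamma(P_\lambda) \cdot 1\big)(t^{-\rho})}{P_\lambda(t^{-\rho})}, \qquad t^{-\rho} := \big(t^{(1-N)/2}, t^{(3-N)/2}, \dots, t^{(N-1)/2}\big).
\]

\begin{thm}[\cite{Che13, Che16, GN15}] \label{thm: known}
There are polynomials $\HD_\lambda \in \Z[q, t^{\pm 1}, a]$, normalized so that $\HD_\lambda(q,t,0)$ lies in $\Z[q,t]$ and has constant term $1$, with the following properties.
\begin{enumerate}
\item (Stabilization) $\HD_\lambda(q,t,-t^N) \doteq \JD^N_\lambda(q,t)$ for all large $N$.
\item (Duality) $\HD_{\lambda^t}(q,t,a) \doteq \HD_\lambda(t^{-1},q^{-1},a)$.
\item (Evaluation) $\HD_\lambda(1,t,a) \doteq \prod_C \HD_C(1,t,a)$, where $C$ runs over the columns of $\lambda$.
\item (HOMFLY specialization) $\HD_\lambda(\bq^2,\bq^2,-\ba^2)$ is the reduced $\lambda$-colored HOMFLY polynomial, up to a sign and a monomial.
\end{enumerate}
\end{thm}

See also \cite[\S 2]{CD16} for (1)--(3) and \cite{MS17} for (4). We use (4) through the Rosso--Jones formula \cite{RJ93}, \cite[Theorem 5.1]{LZ10}. Write $s_\lambda(x_1^n, x_2^n, \dots) = \sum_\nu c_\lambda^\nu s_\nu$ and put $q = e^{-\hbar}$. In the present conventions the formula reads
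\begin{equation} \label{eq: rosso_jones}
\HD_\lambda(q,q,a) \doteq \frac{1}{s_\lambda^*} \sum_\nu c_\lambda^\nu \, e^{\hbar m \kappa(\nu)/n} s_\nu^*, \qquad s_\nu^* := \prod_\nu \frac{e^{\hbar c/2} + ae^{-\hbar c/2}}{\{h\}}.
\end{equation}
For instance, the trefoil has $\HD_\square = 1 + qt + aq$, and the right-hand side of \eqref{eq: rosso_jones} is $q^{-1} + q + a$.

\begin{notn}
We set $H_\lambda(q,t) := \HD_\lambda(q,t,0)$ and $V_\lambda := \Var_{H_\lambda}$. Proposition \ref{prop: homfly_variance} shows that $H_\lambda(1,1) \neq 0$, so $V_\lambda$ is defined.
\end{notn}

\section{Exponential Growth to Second Order} \label{sec: second_order}

\begin{notn} \label{notn: constants}
With $b_k$ as in \eqref{eq: Delta}, set $\beta_k := b_k/b_1^k$ and $\Omega := mn(m+n)$. We also set
\[
A := 2\beta_3 - 3\beta_2^2 + \frac{1}{12}, \qquad D := \frac{\Omega}{2} + \beta_2^2 - \beta_3 + \frac{1}{12}.
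\]
Then $\Delta = D - \frac{7}{6}A$.
\end{notn}

\subsection{Cables}

Let $\mathcal{F}$ be the linear operator on symmetric functions with $\mathcal{F}s_\nu = e^{\hbar m\kappa(\nu)/n}s_\nu$. Define a linear functional by
\[
\langle f \rangle := \ev \big( \mathcal{F} \big( f(x_1^n, x_2^n, \dots) \big) \big).
\]
Setting $a = 0$ in \eqref{eq: rosso_jones} and using \eqref{eq: ev}, we find
\begin{equation} \label{eq: bottom_row}
H_\lambda(e^{-\hbar}, e^{-\hbar}) \doteq \langle s_\lambda \rangle \prod_\lambda \{h\}.
\end{equation}
By \eqref{eq: frobenius}, it is enough to understand $\langle p_{k_1} \cdots p_{k_l} \rangle$. This is the invariant of an $l$-component cable of $T(m,n)$ whose components are decorated by power sums. Since $\mathcal{F}(1) = 1$, we have
\[
\langle p_{k_1} \cdots p_{k_l} \rangle = \ev(E_{k_1} \cdots E_{k_l} \cdot 1), \qquad E_k := \mathcal{F} \, p_{nk} \, \mathcal{F}^{-1}.
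\]
The following description of $E_k$ is a standard consequence of the boson--fermion correspondence; compare \cite[\S 2]{OP06}. We include a proof in order to fix the normalization.

\begin{lem} \label{lem: vertex}
For every symmetric function $f$, the function $\{mk\} E_kf$ is the coefficient of $z^{nk}$ in
\[
\Psi(z) := \exp\Big( \sum_{j \geq 1} \frac{\{mkj\}}{j} p_jz^j \Big) \cdot f\big|_{p_j \mapsto p_j + \{mkj\}z^{-j}}.
\]
\end{lem}

\begin{proof}
Put $K := nk$ and $\theta := e^{mk\hbar}$, and work in a large number $N$ of variables. Let $\Theta_i$ be the substitution $x_i \mapsto \theta x_i$. Write $s_\nu = a_{\nu + \delta}/a_\delta$ as a ratio of alternants, so that $p_K s_\nu = \sum_i a_{\nu + \delta + Ke_i}/a_\delta$. The expression
\[
\kappa(\nu) = \frac{1}{2} \sum_{i=1}^N \Big( \big(\nu_i - i + \tfrac{1}{2}\big)^2 - \big(i - \tfrac{1}{2}\big)^2 \Big)
\]
is symmetric in the entries of $\nu + \delta$. Adding $K$ to the $i^{th}$ entry increases it by $K(\nu_i - i + \frac{K+1}{2})$. Therefore $E_ks_\nu = \sum_i \theta^{\nu_i - i + (K+1)/2} a_{\nu + \delta + Ke_i}/a_\delta$, and so
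\begin{align*}
E_kf & = \theta^{(K+1)/2 - N} a_\delta^{-1} \sum_i x_i^K \Theta_i(a_\delta f) = \theta^{(K-1)/2} \sum_i x_i^K f_i, \\
f_i & := \Theta_i(f) \prod_{j \neq i} \frac{x_i - \theta^{-1}x_j}{x_i - x_j}.
\end{align*}

The exponential factor in $\Psi$ equals $\prod_i (1 - \theta^{-1/2}x_iz)/(1 - \theta^{1/2}x_iz)$. Thus $\Psi$ is a rational function of $z$ which is bounded at infinity. At the pole $z = \theta^{-1/2}x_i^{-1}$ we have $\{mkj\}z^{-j} = (\theta^j - 1)x_i^j$, so the second factor of $\Psi$ takes the value $\Theta_i(f)$. Partial fractions give
\[
\Psi(z) = \sum_i \frac{(1 - \theta^{-1}) f_i}{1 - \theta^{1/2}x_iz} + (\text{a polynomial in } z^{-1}).
\]
The coefficient of $z^K$ is $(1 - \theta^{-1})\theta^{K/2} \sum_i x_i^Kf_i = \{mk\}E_kf$.
\end{proof}

\begin{prop} \label{prop: cable}
As $\hbar \to 0$, we have
\begin{align}
\langle p_{k_1} \cdots p_{k_l} \rangle & = \hbar^{-l} \, b_{k_1} \cdots b_{k_l} \big(1 + O(\hbar^2)\big), \label{eq: decoupling} \\
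\langle p_1^d \rangle & = \langle p_1 \rangle^d \Big( 1 + \binom{d}{2} \frac{\Omega}{2} \hbar^2 + O(\hbar^4) \Big). \label{eq: pairs}
\end{align}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem: vertex} $l$ times and then apply $\ev$. This shows that $\langle p_{k_1} \cdots p_{k_l} \rangle$ is the coefficient of $z_1^{nk_1} \cdots z_l^{nk_l}$ in
\[
\prod_{i=1}^l \frac{1}{\{mk_i\}} \exp\Big( \sum_{j \geq 1} \frac{\{mk_ij\}}{j\{j\}} z_i^j \Big) \cdot \prod_{i < i'} \exp\Big( \sum_{j \geq 1} \frac{\{mk_ij\}\{mk_{i'}j\}}{j} \Big(\frac{z_{i'}}{z_i}\Big)^j \Big).
\]
This is a power series in $z_1, z_2/z_1, \dots, z_l/z_{l-1}$, so each coefficient is a finite sum. The factor attached to the $i^{th}$ component is $(mk_i\hbar)^{-1}(1 - z_i)^{-mk_i}(1 + O(\hbar^2))$. The factor attached to a pair of components is $1 + O(\hbar^2)$. Since $\frac{1}{mk}\binom{mk + nk - 1}{nk} = b_k$, we obtain \eqref{eq: decoupling}.

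Now let every $k_i$ equal $1$. The factor attached to a pair becomes
\[
1 + \hbar^2m^2 \sum_{j \geq 1} j \, (z_{i'}/z_i)^j + O(\hbar^4).
\]
Let $w_i := \binom{m + i - 1}{i}$ be the coefficient of $z^i$ in $(1-z)^{-m}$. Then
\[
\frac{\langle p_1^d \rangle}{\langle p_1 \rangle^d} = 1 + \binom{d}{2} \frac{\hbar^2 m^2}{w_n^2} \sum_{j=1}^n j \, w_{n+j}w_{n-j} + O(\hbar^4).
\]
The sum telescopes. Indeed, set $\tau_j := (m + n + j)(n - j)w_{n+j}w_{n-j}$ for $0 \leq j \leq n$. The relation $(i+1)w_{i+1} = (m+i)w_i$ gives $\tau_{j-1} = (n+j)(m+n-j)w_{n+j}w_{n-j}$, and hence $\tau_{j-1} - \tau_j = 2mj \, w_{n+j}w_{n-j}$. Since $\tau_n = 0$, the sum equals $\tau_0/2m = n(m+n)w_n^2/2m$. This proves \eqref{eq: pairs}.
\end{proof}

\subsection{The HOMFLY Specialization}

\begin{prop} \label{prop: homfly_variance}
If $\lambda$ has $d$ boxes, then $|H_\lambda(1,1)| = b_1^d$ and
\[
V_\lambda(1,1) = d \, V_\square(1,1) + D \, d(d-1) + A \sum_\lambda c^2.
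\]
\end{prop}

\begin{proof}
By \eqref{eq: bottom_row}, $H_\square(e^{-\hbar},e^{-\hbar}) \doteq \{1\}\langle p_1 \rangle$, which tends to $b_1$ as $\hbar \to 0$. Combining \eqref{eq: bottom_row} with \eqref{eq: frobenius} gives
\begin{equation} \label{eq: ratio}
\frac{H_\lambda(e^{-\hbar},e^{-\hbar})}{H_\square(e^{-\hbar},e^{-\hbar})^d} \doteq \prod_\lambda \frac{\{h\}}{h\{1\}} \cdot \sum_{\mu \vdash d} \varphi_\mu \frac{\langle p_\mu \rangle}{\langle p_1 \rangle^d}.
\end{equation}
By Proposition \ref{prop: cable}, a partition $\mu$ with $l$ parts contributes $O(\hbar^{d-l})$, and the sum in \eqref{eq: ratio} equals
\[
1 + \beta_2\varphi_2 \hbar + \Big( \beta_3\varphi_3 + \beta_2^2\varphi_{2,2} + \binom{d}{2}\frac{\Omega}{2} \Big)\hbar^2 + O(\hbar^3).
\]
The logarithm of the product in \eqref{eq: ratio} is $\frac{\hbar^2}{24}\sum_\lambda (h^2 - 1) + O(\hbar^4)$. Letting $\hbar \to 0$ proves the first claim. Taking the second logarithmic derivative at $\hbar = 0$, we get
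\[
V_\lambda(1,1) - d\,V_\square(1,1) = \frac{1}{12}\sum_\lambda (h^2 - 1) + 2\beta_3\varphi_3 + \beta_2^2 (2\varphi_{2,2} - \varphi_2^2) + \binom{d}{2}\Omega.
\]
Now substitute \eqref{eq: characters}. The coefficient of $\sum_\lambda c^2$ is $\frac{1}{12} + 2\beta_3 - 3\beta_2^2 = A$. The coefficient of $\binom{d}{2}$ is $\frac{1}{6} - 2\beta_3 + 2\beta_2^2 + \Omega = 2D$.
\end{proof}

\subsection{Rows}

We next carry out a similar expansion for the superpolynomial, letting $q \to 1$ with $t$ held fixed.

\begin{prop} \label{prop: rows}
Let $C_k$ be the coefficient of $uv$ in $V_{(k)}(u,v)$. Then
\[
C_k = kC_1 + \binom{k}{2}(C_2 - 2C_1).
\]
\end{prop}

\begin{proof}
Fix $k \geq 2$ and a large $N$, and put $q = e^\epsilon$. Let $\mathcal{R}$ be the ring of Laurent polynomials of Section \ref{subsec: daha} with coefficients in $\Q(t^{1/2})$, localized at all $x_i - x_{i'}$ with $i \neq i'$. Its elements can be evaluated at $t^{-\rho}$.

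The operator $\gamma(p_j)$ commutes with $T_1, \dots, T_{N-1}$, because $p_j$ does and $\gamma$ fixes these generators. It therefore preserves their joint $t^{1/2}$-eigenspace, which consists of the symmetric Laurent polynomials. On this space we may drop the permutations from \eqref{eq: operator_form}. Each coefficient $g$ expands in $\mathcal{R}[[\epsilon]]$, and each $\Theta$ has the form $1 + \epsilon \cdot (\text{a derivation}) + O(\epsilon^2)$. Hence, on symmetric Laurent polynomials,
\[
\gamma(p_j) = M_j + \epsilon(M_j' + \partial_j) + O(\epsilon^2),
\]
where $M_j, M_j' \in \mathcal{R}$ and $\partial_j$ is a derivation of $\mathcal{R}$. Induction on $k$ gives
\begin{align*}
\gamma(p_1^k) \cdot 1 & = M_1^k + \epsilon \Big( kM_1^{k-1}M_1' + \binom{k}{2}M_1^{k-2}\partial_1(M_1) \Big) + O(\epsilon^2), \\
\gamma(p_2p_1^{k-2}) \cdot 1 & = M_2M_1^{k-2} + O(\epsilon).
\end{align*}
By \eqref{eq: one_row}, $P_{(k)}$ is a scalar multiple of
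\[
p_1^k - \epsilon \binom{k}{2} \frac{1+t}{2(1-t)} \, p_2p_1^{k-2} + O(\epsilon^2).
\]
Set $\alpha := (M_1/p_1)(t^{-\rho})$. Then $\alpha = \JD^N_\square(1,t) \doteq \HD_\square(1,t,-t^N)$, which is nonzero for large $N$ because $H_\square(1,t) \neq 0$. The expansions above show that
\begin{equation} \label{eq: row_expansion}
\JD^N_{(k)}(e^\epsilon,t) = \alpha^k \Big( 1 + \epsilon \Big( k\xi + \binom{k}{2}\eta \Big) + O(\epsilon^2) \Big),
\end{equation}
where $\xi, \eta \in \Q(t^{1/2})$ depend on $N$ but not on $k$. The same formula holds for $k = 1$.

It remains to pass to $a = 0$. Define rational functions
\[
\ell_k(t,a) := \frac{\partial_q \HD_{(k)}}{\HD_{(k)}}(1,t,a), \qquad G := \ell_k - k\ell_1 - \binom{k}{2}(\ell_2 - 2\ell_1).
\]
They are regular at $(t,a) = (1,0)$ by Proposition \ref{prop: homfly_variance}. By Theorem \ref{thm: known}(1) and \eqref{eq: row_expansion}, the function $\ell_k(t,-t^N)$ differs from $k\xi + \binom{k}{2}\eta$ by a constant, namely the $q$-exponent of the normalizing monomial. Thus $G(t,-t^N)$ is independent of $t$ for each large $N$. Letting $N \to \infty$ with $t$ slightly less than $1$, we see that $G(t,0)$ is independent of $t$. Since $C_k = 2\,\partial_t\ell_k(1,0)$, the identity $\partial_tG(1,0) = 0$ is the claim.
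\end{proof}

\subsection{Arbitrary Colors}

\begin{thm} \label{thm: variance}
There is a constant $B$, depending only on $m$ and $n$, such that every Young diagram $\lambda$ with $d$ boxes satisfies
\begin{equation} \label{eq: variance}
V_\lambda(u,v) = d\,V_\square(u,v) + D\,d(d-1)uv + \sum_{(i,j) \in \lambda} \Big( A(ju - iv)^2 + B(u - v)(ju - iv) \Big).
\end{equation}
\end{thm}

\begin{proof}
Set $B := 2D - (C_2 - 2C_1)$. Both sides of \eqref{eq: variance} are quadratic forms, so it is enough to compare them at $(1,1)$, $(1,0)$, and $(0,1)$. At $(1,1)$ they agree by Proposition \ref{prop: homfly_variance}.

Parts (2) and (3) of Theorem \ref{thm: known}, together with Lemma \ref{lem: variance}, give
\begin{equation} \label{eq: additivity}
V_{\lambda^t}(u,v) = V_\lambda(v,u), \qquad V_\lambda(0,1) = \sum_C V_C(0,1), \qquad V_\lambda(1,0) = \sum_i V_{(\lambda_i)}(1,0).
\end{equation}
In particular $V_{(k)}(0,1) = kV_\square(0,1)$. Using Propositions \ref{prop: homfly_variance} and \ref{prop: rows}, we find
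\[
V_{(k)}(1,0) = V_{(k)}(1,1) - V_{(k)}(0,1) - C_k = kV_\square(1,0) + \sum_{j=0}^{k-1} (Aj^2 + Bj).
\]
Summing over the rows of $\lambda$ proves \eqref{eq: variance} at $(1,0)$. Applying this to $\lambda^t$ and using the first identity in \eqref{eq: additivity} proves it at $(0,1)$.
\end{proof}

\begin{ex}
For the trefoil, $(b_1,b_2,b_3) = (2, 21, 1001/3)$, so $A = 13/16$ and $D = 15/16$. Here $H_\square = 1 + qt$ and $H_{(2)} = 1 + q^2t + q^3t + q^4t^2$. One finds $V_{(2)}(1,1) = 75/16$, as Proposition \ref{prop: homfly_variance} predicts, and $V_{(2)}(1,-1) = 11/16$, which gives $B = 7/8$. Theorem \ref{thm: variance} then yields $V_{(2,1)}(1,-1) = -1/2$. This recovers Cherednik's observation that $\HD_{(2,1)}$ has a negative coefficient.
\end{ex}

\section{Rectangular Colors} \label{sec: rectangles}

\subsection{The Sign of \texorpdfstring{$\Delta$}{Delta}}

\begin{prop} \label{prop: sign}
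If $m, n \geq 3$, then $\Delta > \frac{\Omega}{4000} - \frac{1}{72} > 0$.
\end{prop}

\begin{proof}
Since $m$ and $n$ are coprime, one of them is at least $4$. Hence $\Omega \geq 84$, which gives the second inequality. By \eqref{eq: Delta}, the first is equivalent to
\begin{equation} \label{eq: goal}
\tfrac{10}{3}\beta_3 - \tfrac{9}{2}\beta_2^2 < 0.49975 \, \Omega.
\end{equation}

For $X, Y > 0$ we have $X - Y \leq 8^8X^9/(9^9Y^8)$. This is the inequality of arithmetic and geometric means, applied to the right-hand side together with eight copies of $Y/8$. Therefore
\begin{equation} \label{eq: amgm}
\tfrac{10}{3}\beta_3 - \tfrac{9}{2}\beta_2^2 \leq \frac{2^{32} \cdot 10^9}{3^{43}} \cdot \frac{b_1^5 \, b_3^9}{b_2^{16}}.
\end{equation}

We estimate the last factor with Stirling's formula $x! = \sqrt{2\pi x} \, (x/e)^x e^{\omega(x)}$ and the classical bounds
\begin{equation} \label{eq: stirling}
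0 < \omega(x) - \frac{1}{12x} + \frac{1}{360x^3} < \frac{1}{1260x^5}.
\end{equation}
With $L := (m+n)^{m+n}m^{-m}n^{-n}$, we have
\[
b_k = \frac{L^k}{\sqrt{2\pi\Omega k^3}} \, e^{\omega(mk + nk) - \omega(mk) - \omega(nk)}.
\]
The powers of $L$ cancel in \eqref{eq: amgm}. Setting $\psi(x) := -5\omega(x) + 16\omega(2x) - 9\omega(3x)$, we obtain
\begin{equation} \label{eq: bound}
\tfrac{10}{3}\beta_3 - \tfrac{9}{2}\beta_2^2 \leq \frac{2\pi}{\sqrt{3}} \cdot 10^9 \Big(\frac{2}{3}\Big)^{56} \cdot e^{\psi(m) + \psi(n) - \psi(m+n)} \, \Omega.
\end{equation}
The numerical constant here is $0.49946\ldots < 0.4995$. The terms of order $1/x$ cancel in $\psi$, and \eqref{eq: stirling} gives
\[
\frac{1}{108x^3} - \frac{1}{250x^5} < \psi(x) < \frac{1}{108x^3} + \frac{1}{2520x^5}.
\]
Thus $0 < \psi(x) < 1/(107x^3)$ for $x \geq 3$. The exponent in \eqref{eq: bound} is then less than $\frac{1}{107}\big(\frac{1}{27} + \frac{1}{64}\big) < 0.0005$. Since $0.4995 \, e^{0.0005} < 0.49975$, this proves \eqref{eq: goal}.
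\end{proof}

\begin{rem}
For $n = 2$, put $x := m + 1$. Then $\beta_2 = (4x^2 - 1)/(3x)$ and $\beta_3 = (9x^2 - 1)(9x^2 - 4)/(30x^2)$. It follows that $\Delta = \frac{1}{18x^2} - \frac{1}{72}$, which is negative for every $m \geq 3$.
\end{rem}

\subsection{Negative Coefficients}

\begin{lem} \label{lem: rectangle}
Let $R, S \geq 2$, and set $u := 1/(S-1)$ and $v := -1/(R-1)$. Then
\begin{equation} \label{eq: rectangle}
\frac{V_{R \times S}(u,v)}{RS} = -\Delta + \Big( \frac{A}{6} + B - D \Big)(u - v) + V_\square(u,v).
\end{equation}
\end{lem}

\begin{proof}
Choose a box $(i,j)$ of the rectangle uniformly at random. Then $ju$ and $-iv$ are independent, each has mean $\frac{1}{2}$, and their second moments are $\frac{1}{3} + \frac{u}{6}$ and $\frac{1}{3} - \frac{v}{6}$. Hence $ju - iv$ has mean $1$ and second moment $\frac{7}{6} + \frac{u-v}{6}$. We also have $(RS - 1)uv = -1 - (u - v)$. Substitute these values into \eqref{eq: variance} and use $\Delta = D - \frac{7}{6}A$.
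\end{proof}

\begin{thm} \label{thm: negative}
Let $m, n \geq 3$. If $\min(R,S)$ is sufficiently large, then $H_{R \times S}(q,t)$ has coefficients of both signs.
\end{thm}

\begin{proof}
As $\min(R,S) \to \infty$, the right-hand side of \eqref{eq: rectangle} tends to $-\Delta$. This is negative by Proposition \ref{prop: sign}, so Lemma \ref{lem: variance} applies.
\end{proof}

\subsubsection{$T(3,4)$}

The bound in Theorem \ref{thm: negative} can be computed from $H_\square$ and $H_{(2)}$ alone, since these determine $V_\square$ and $B$. We do so for the smallest knot.

\begin{thm} \label{thm: T34}
For $T(3,4)$, the polynomial $H_{R \times S}(q,t)$ has coefficients of both signs whenever $R, S \geq 39$.
\end{thm}

\begin{proof}
Here $\Omega = 84$ and $(b_1,b_2,b_3) = (5, 429/2, 41990/3)$, so
\[
A = \frac{1988}{625}, \qquad D = \frac{2329}{625}, \qquad \Delta = \frac{29}{1875}.
\]
The superpolynomials of this knot with one and two boxes were computed in \cite{Che13}. At $a = 0$ they are
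\begin{align*}
H_\square & = 1 + qt + q^2t + q^2t^2 + q^3t^3, \\
H_{(2)} & = 1 + (q^2 + q^3 + q^4 + q^5)t + (q^4 + q^5 + 2q^6 + q^7 + q^8)t^2 \\
& \quad + (q^6 + q^7 + 2q^8 + 2q^9)t^3 + (q^8 + q^9 + 2q^{10} + q^{11})t^4 + (q^{10} + q^{11})t^5 + q^{12}t^6.
\end{align*}
The first gives $V_\square(u,v) = (26u^2 + 48uv + 26v^2)/25$. The second gives $V_{(2)}(1,1) = 11646/625$, in agreement with Proposition \ref{prop: homfly_variance}. It also gives
\[
H_{(2)}(q,q^{-1}) = 1 + q + 2q^2 + 3q^3 + 5q^4 + 5q^5 + 7q^6 + q^7,
\]
so $V_{(2)}(1,-1) = 1886/625$. By Theorem \ref{thm: variance}, this equals $2V_\square(1,-1) - 2D + A + 2B$. Hence $B = 2178/625$, and \eqref{eq: rectangle} becomes
\[
\frac{1875}{RS} \, V_{R \times S}(u,v) = -29 + 541(u - v) + 75(26u^2 + 48uv + 26v^2).
\]
The right-hand side is convex in $(u,v)$. On the square $0 \leq u, -v \leq 1/38$, it equals $-115/361$ at the corner $(1/38, -1/38)$ and is less than $-13$ at the other three corners. It is therefore negative on the whole square, and Lemma \ref{lem: variance} applies.
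\end{proof}

\subsection{Refined Exponential Growth}

\begin{rem} \label{rem: four_gradings}
The theory conjectured in \cite{GGS18} has four gradings $(\ba, Q, t_r, t_c)$. For the color $R \times S$, the quantum degree is $R \deg_Q - \deg_{t_r} + \deg_{t_c}$. Refined exponential growth asserts that the four-variable Poincar\'e polynomials of a torus knot satisfy
\[
\widetilde{\PS}_{R \times S}\big|_{t_r = 1} = \big( \widetilde{\PS}_{1 \times S}\big|_{t_r = 1} \big)^R, \qquad \widetilde{\PS}_{R \times S}\big|_{t_c = 1} = \big( \widetilde{\PS}_{R \times 1}\big|_{t_c = 1} \big)^S.
\]
Take $t_c$ as the homological grading, so that $\PS_{R \times S}(\ba,\bq,\bt) = \widetilde{\PS}_{R \times S}(\ba, \bq^R, \bq^{-1}, \bq\bt)$. The two identities then specialize to parts (3) and (4) of Conjecture \ref{conj: growth}.
\end{rem}

\begin{thm} \label{thm: no_growth}
Let $m, n \geq 3$. There are no Laurent polynomials $\PS_{R \times S}(\ba,\bq,\bt)$ with non-negative coefficients which satisfy conditions (1)--(4) of Conjecture \ref{conj: growth}.
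\end{thm}

\begin{proof}
Suppose that there are. For a rectangle $\lambda$ with $d$ boxes, let $F_\lambda(\bq,\bt)$ be the coefficient of the lowest power of $\ba$ in $\PS_\lambda$.

\textbf{Step 1: there is no cancellation in $F_\lambda$.} We claim that
\begin{equation} \label{eq: no_cancellation}
F_\lambda(\bq,1) \doteq H_\lambda(\bq^2,\bq^2).
\end{equation}
Define the \textit{breadth} of a Laurent polynomial to be the difference between its highest and lowest exponents of $\ba$. The HOMFLY homology of a positive torus knot is supported in even degrees for the homological grading on the Rouquier complex \cite{Mel22}, \cite[Corollary 1.4]{HM19}. In our variables, this says that the parity of the $\bt$-degree is determined by the $\ba$-degree. So by (1) and (2), the polynomials $\PS_\square(\ba,1,1)$ and $\HD_\square(1,1,-\ba^2)$ have the same breadth $e$, and $F_\square(1,1) = b_1$.

By (3) and (4), we have $\PS_\lambda(\ba,1,1) \doteq \PS_\square(\ba,1,1)^d$. Since the coefficients are non-negative, $\PS_\lambda$ has breadth $de$, and $F_\lambda(1,1) = b_1^d$. On the other hand, (1) and Theorem \ref{thm: known} give
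\[
\PS_\lambda(\ba,1,-1) \doteq \HD_\lambda(1,1,-\ba^2) \doteq \HD_\square(1,1,-\ba^2)^d,
\]
which also has breadth $de$. The lowest power of $\ba$ in $\PS_\lambda$ therefore survives at $\bt = -1$, and $F_\lambda(\bq,-1) \doteq H_\lambda(\bq^2,\bq^2)$. By Proposition \ref{prop: homfly_variance}, it follows that $|F_\lambda(1,-1)| = b_1^d = F_\lambda(1,1)$. Hence all exponents of $\bt$ in $F_\lambda$ have the same parity, which proves \eqref{eq: no_cancellation}.

\textbf{Step 2: the triangle inequality.} Choose a monomial of $F_\lambda$ with probability proportional to its coefficient. Let $Z_\lambda$ be half of its $\bq$-degree, let $Y_\lambda$ be half of its $\bt$-degree, and set $X_\lambda := Z_\lambda - Y_\lambda$. Write $\sigma$ for standard deviation. By \eqref{eq: no_cancellation}, $\sigma(Z_\lambda)^2 = V_\lambda(1,1)$. Conditions (3) and (4) give
\[
\sigma(Y_{R \times S}) = \sqrt{R} \, \sigma(Y_{1 \times S}), \qquad \sigma(X_{R \times S}) = \sqrt{S} \, \sigma(X_{R \times 1}).
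\]
Since $\sigma$ is a seminorm, we obtain
\begin{align*}
\sigma(Z_{r \times r}) & \leq \sqrt{r} \, \sigma(X_{r \times 1}) + \sqrt{r} \, \sigma(Y_{1 \times r}) \\
& \leq \sqrt{r} \big( \sigma(Z_{r \times 1}) + \sigma(Y_{r \times 1}) + \sigma(Z_{1 \times r}) + \sigma(X_{1 \times r}) \big).
\end{align*}
Here $\sigma(Y_{r \times 1}) = \sqrt{r} \, \sigma(Y_\square)$ and $\sigma(X_{1 \times r}) = \sqrt{r} \, \sigma(X_\square)$. Also $V_{r \times 1}(1,1) = V_{1 \times r}(1,1)$. Therefore
\begin{equation} \label{eq: triangle}
\sqrt{V_{r \times r}(1,1)} \leq 2\sqrt{r \, V_{1 \times r}(1,1)} + r \big( \sigma(X_\square) + \sigma(Y_\square) \big).
\end{equation}

The sum of the squared contents is $r^2(r^2 - 1)/6$ for the square and $r(r-1)(2r-1)/6$ for the row. By Proposition \ref{prop: homfly_variance}, the square of the left-hand side of \eqref{eq: triangle} is $(D + \frac{A}{6})r^4 + O(r^2)$. The square of the right-hand side is $\frac{4A}{3}r^4 + O(r^3)$. Letting $r \to \infty$ gives $\Delta = D - \frac{7}{6}A \leq 0$, contradicting Proposition \ref{prop: sign}.
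\end{proof}

\begin{rem}
The proof only involves the colors $1 \times 1$, $1 \times r$, $r \times 1$, and $r \times r$ for a single large $r$. For $T(3,4)$ we have $\sigma(X_\square) = \sigma(Y_\square) = \sqrt{26}/5$, and \eqref{eq: triangle} fails at $r = 1100$.
\end{rem}

\end{document}
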